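# The exponential rate in the equivalence of Sobolev and Cwikel–Lieb–Rozenblum inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Markovian kinetic energy, a Sobolev inequality of dimension $2\kappa$ with constant $S$ implies a Cwikel–Lieb–Rozenblum inequality with constant $e^{\kappa-1}S^{-\kappa}$. We replace the factor $e^{\kappa-1}$ by $C\kappa^{-1/6}(e/2)^{2\kappa}$ and show that the exponential rate is optimal. In the weak Lieb–Thirring inequality of order $\gamma$ we replace $e^{\gamma+\kappa-1}$ by $(e/2)^{2\kappa}$, which does not depend on $\gamma$. We also show that the CLR factor cannot be $1$ for any $\kappa\ge2$.

**Keywords:** Schrödinger operator, Sobolev inequality, Dirichlet form, bound states

## 1. Introduction

A Sobolev inequality for a kinetic energy $T$ says how large $V$ must be for $T-V$ to have one bound state. The Cwikel–Lieb–Rozenblum (CLR) inequality says how large it must be to have $N$. Frank, Lieb and Seiringer [FLS] showed that the two are equivalent under generalized Beurling–Deny conditions, with sharp constants related by
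$$S^{-\kappa}\le L\le e^{\kappa-1}S^{-\kappa}.$$
Here $\kappa=d/2$ if $T=-\Delta$ in $\mathbb R^d$. The upper bound comes from the method of Li and Yau [LY], as developed in [BRS, LS]. We know of no improvement in this generality. The same exponential factor appears in later geometric applications [Mi], including the recent bounds on conformal eigenvalues in [HPP]. The better constants known for $-\Delta$ in $\mathbb R^d$ [Li1, HKRV] use more than its Sobolev constant.

We ask how large $LS^\kappa$ can be. The answer is $(e/2)^{2\kappa}$, up to a factor between $c\kappa^{-1/2}$ and $C\kappa^{-1/6}$. The same exponential rate governs the weak Lieb–Thirring (LT) inequalities, uniformly in their order.

In low dimensions one might hope for no loss at all. For $-\Delta$, the equality $L=S^{-d/2}$ was conjectured for $3\le d\le6$ [LT, GGM], and it fails for $d\ge7$ [GGM]. We show that its abstract version is false already in dimension four.

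## 2. Main results

### 2.1. The setup

Let $X$ be a sigma-finite measure space. Let $t$ be a densely defined, closed, non-negative form in $L^2(X)$, with operator $T$.

**Assumption 1.**

1. $t[u+iv]=t[u]+t[v]$ for real $u,v\in\operatorname{dom}t$, and $\operatorname{dom}t$ is closed under complex conjugation.
2. For real $u\in\operatorname{dom}t$ one has $|u|\in\operatorname{dom}t$ and $t[|u|]\le t[u]$.
3. There is an a.e. positive function $\omega$ such that $\min(u,\omega)\in\operatorname{dom}t$ and $t[\min(u,\omega)]\le t[u]$ whenever $0\le u\in\operatorname{dom}t$.

These are the conditions of [FLS], without a density condition on $\omega$ that we shall not need. When $\omega\equiv1$ we call $t$ a *Dirichlet form*.

Fix $\kappa>0$ and $\gamma\ge0$ with $\nu:=\gamma+\kappa>1$, and put $q=2\nu/(\nu-1)$ and $\theta=\kappa/\nu$. Let $S>0$ and $L$ be the sharp constants in
$$t[u]^{\theta}\|u\|_2^{2(1-\theta)}\ge S\|u\|_q^2 \tag{1}$$
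and
$$N(-\tau,T-V)\le L\,\tau^{-\gamma}\int_XV^{\nu}dx\qquad(\tau>0,\ 0\le V\in L^\nu). \tag{2}$$
Here $N(-\tau,\cdot)$ counts the eigenvalues below $-\tau$. For $\gamma=0$ these are the Sobolev and CLR inequalities. The one-bound-state constant is
$$L^{(1)}=\kappa^\kappa\gamma^\gamma\nu^{-\nu}S^{-\nu}\qquad(0^0=1).$$
The two main theorems of [FLS] state that $L^{(1)}\le L\le e^{\nu-1}L^{(1)}$. We define
$$C_{\gamma,\kappa}=\sup L/L^{(1)},$$
where the supremum is over all $X$ and $t$ satisfying Assumption 1 and (1). The letters $c_0$ and $C$ denote positive absolute constants.

### 2.2. Main results

**Theorem 1 (The exponential rate).** *For all admissible $\gamma$ and $\kappa$,*
$$c_0(1+\kappa)^{-1/2}\left(\frac e2\right)^{2\kappa}\le C_{\gamma,\kappa}\le\left(\frac e2\right)^{2\kappa}.$$

The upper bound is smaller than $e^{\nu-1}$ whenever $\gamma+(2\log2-1)\kappa>1$. This covers all $\gamma\ge1$, and all $\kappa\ge2.6$. The bounds on eigenvalue moments deduced from (2) in [FLS] improve by the same factor.

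The proof combines Gross's argument [Gr] with the Golden–Thompson inequality. Without a potential, the heat kernel constant that arises is that of Bakry, Concordet and Ledoux [BCL]. For $\gamma=0$, the base $e^2/4$ can also be obtained by inserting their constant into Lieb's bound [Li1]. The next result goes beyond such a combination.

**Theorem 2 (The CLR constant).** *For all $\kappa>1$,*
$$C_{0,\kappa}\le C\kappa^{-1/6}\left(\frac e2\right)^{2\kappa}.$$

It rests on a pointwise estimate whose dependence on $\kappa$ is optimal, as Subsection 3.3 shows.

**Theorem 3 (Subsolutions).** *Let $\kappa>1$ and $q=2\kappa/(\kappa-1)$. Let $\mathcal E$ be a Dirichlet form on a finite measure space $(X,\mu)$ with $\mathcal E[v]\ge S\|v\|_q^2$. Suppose that $0\le w\in\operatorname{dom}\mathcal E$ is bounded and that, for some $\lambda>0$,*
$$\mathcal E(w,\varphi)\le\lambda\int w\varphi\,d\mu\qquad\text{for all }0\le\varphi\in\operatorname{dom}\mathcal E .$$
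*Then*
$$\|w\|_\infty^2\le D_\kappa(\lambda/S)^\kappa\|w\|_2^2,\qquad D_\kappa=C\kappa^{-1/6}(e/2)^{2\kappa}.$$

We next turn to small $\kappa$.

**Theorem 4 (Failure of the one-bound-state constant).** *There is $\kappa_*<2$ such that $C_{0,\kappa}>1$ for every $\kappa>\kappa_*$. Examples exist with $X$ finite.*

Thus Assumption 1 and the Sobolev constant alone cannot yield $L=S^{-d/2}$ in dimensions $4$, $5$ or $6$.

**Remark.** We do not determine the exact power of $\kappa$ in $C_{0,\kappa}$: a factor $\kappa^{1/3}$ separates our bounds. After averaging over the coupling constant, however, the lower bound has the correct order. We shall prove that, for $\gamma=0$,
$$\int_0^\infty\frac{N(0,T-\alpha V)}{\alpha^\kappa}\,d\pi(\alpha)\le\frac{(e/2)^{2\kappa}}{\sqrt{2\pi\kappa}}\,S^{-\kappa}\int_XV^\kappa dx, \tag{3}$$
where $d\pi(\alpha)=\kappa^{\kappa+1}\alpha^\kappa e^{-\kappa\alpha}d\alpha/\Gamma(\kappa+1)$ is a probability measure. For $\kappa\ge2$, the example in Subsection 3.1 shows that (3) is sharp up to an absolute factor.

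### 2.3. Inclusion of magnetic fields

Let $t_A$ be another densely defined, closed, non-negative form, with operator $T_A$. Following [FLS], we call it *diamagnetic with respect to $t$* if two conditions hold. First, $u\in\operatorname{dom}t_A$ implies $|u|\in\operatorname{dom}t$. Second, if also $v\in\operatorname{dom}t$ and $0\le v\le|u|$, then $v\operatorname{sgn}u\in\operatorname{dom}t_A$ and
$$t(v,|u|)\le\operatorname{Re}t_A(v\operatorname{sgn}u,u).$$

**Theorem 5 (Magnetic fields).** *Let $t$ satisfy Assumption 1 and (1), and let $t_A$ be diamagnetic with respect to $t$. Then (2) holds for $T_A$ with the constant $(e/2)^{2\kappa}L^{(1)}$. If $\gamma=0$, it also holds with the constant $C\kappa^{-1/6}(e/2)^{2\kappa}S^{-\kappa}$.*

## 3. Illustrative examples

### 3.1. Fractional Laplacians

This example proves the lower bound in Theorem 1. For $\kappa<2$ that bound follows from $C_{\gamma,\kappa}\ge1$, so let $\kappa\ge2$. Put $d=\lfloor2\kappa\rfloor$ and $\sigma=d/(2\kappa)\le1$. The operator $T=(-\Delta)^\sigma$ in $L^2(\mathbb R^d)$ satisfies Assumption 1 with $\omega\equiv1$. Lieb's sharp inequality [Li2] reads
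$$t[u]\ge S_0\|u\|_{2\kappa/(\kappa-1)}^2,\qquad S_0=\frac{\Gamma(d/2+\sigma)}{\Gamma(d/2-\sigma)}|\mathbb S^d|^{1/\kappa}.$$
By Hölder's inequality, (1) holds with $S^\nu\ge S_0^\kappa$.

Let $V$ be the indicator function of a large cube. By Jensen's inequality, $N(-\tau,T-V)$ is at least the number of Dirichlet eigenvalues of the cube below $(1-\tau)^{1/\sigma}$. Weyl's law therefore gives $L\ge L^{\rm cl}\tau^\gamma(1-\tau)^\kappa$, where
$$L^{\rm cl}=(2\pi)^{-d}|B^d|=\frac{2}{d!\,|\mathbb S^d|}.$$
Let $\tau\to\gamma/\nu$ and use $\Gamma'(x)/\Gamma(x)\ge\log(x-\frac12)$. With Stirling's formula we obtain
$$\frac L{L^{(1)}}\ge L^{\rm cl}S_0^\kappa\ge\frac2{d!}\left(\frac{d-3}2\right)^d\ge c_0\kappa^{-1/2}\left(\frac e2\right)^{2\kappa}.$$

### 3.2. The conformal Laplacian

Let $T$ be the conformal Laplacian of a closed connected manifold of dimension $d\ge3$, and suppose its Sobolev (Yamabe) constant $Y$ is positive. Assumption 1 holds with $\omega$ the first eigenfunction. Theorem 1 with constant $V$ gives
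$$\lambda_k\operatorname{Vol}^{2/d}\ge4e^{-2}\,Y\,k^{2/d}\qquad(k\ge1).$$
This improves the constant $e^{-1}$ in [HPP, Theorem 1.2]. No larger constant works in all dimensions. Indeed, on the round sphere, Weyl's law gives
$$\frac{\lambda_k\operatorname{Vol}^{2/d}}{Yk^{2/d}}\longrightarrow\frac{4\,(d!/2)^{2/d}}{d(d-2)}\qquad(k\to\infty),$$
and the right side tends to $4e^{-2}$ as $d\to\infty$.

### 3.3. The Dirichlet Laplacian on a ball

Let $\kappa=d/2$ and let $j$ be the first positive zero of $J_{\kappa-1}$. The function $w(x)=|x|^{1-\kappa}J_{\kappa-1}(|x|)$ is the Dirichlet ground state of the ball of radius $j$, with eigenvalue $1$. Direct integration gives
$$\frac{w(0)^2}{\|w\|_2^2}=\frac{2d}{j^2J_{\kappa-1}'(j)^2}\,L^{\rm cl}.$$
As $\kappa\to\infty$ one has $j\sim\kappa$, and $|J_{\kappa-1}'(j)|$ is of order $\kappa^{-2/3}$ [AS, §9.5]. The ratio is therefore of order $\kappa^{1/3}L^{\rm cl}$. By Subsection 3.1, the order of $D_\kappa$ in Theorem 3 cannot be lowered.

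### 3.4. A weighted graph

The example for Theorem 4 is a complete graph whose edges are replaced by paths. Overlapping bound states gain potential energy there, as in the two-bubble constructions of Frank, Gontier and Lewin [FGL]. The large number of edges makes this gain exceed the splitting of the eigenvalues.

Let $\gamma=0$ and $2<q\le4$. Fix $n\ge2$ and let $Q$ be the inverse of the $n\times n$ matrix $(2^{-|a-b|})$. It is tridiagonal with non-positive off-diagonal entries, and $Q\ge\frac13$. Define vectors $\alpha,\beta\in\mathbb R^n$ and a number $\sigma$ by
$$\alpha_a=2^{1-a},\qquad\beta_a=2^{a-n},\qquad\sigma=2^{1-n}.$$
Then $Q\alpha=e_1$, $Q\beta=e_n$ and $\alpha\cdot Q\beta=\alpha_a\beta_a=\sigma$.

The space $X$ has $M$ vertices of mass $1$ and, for each pair $i<j$, a path of $n$ points of mass $m=4^{-q}$. A function $u$ has values $x_i$ at the vertices and $y^{ij}\in\mathbb R^n$ on the paths. For $0<\delta\le\frac14$ put $\epsilon=\delta/(\sigma M)$, and write
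$$y^{ij}=\sqrt\epsilon\,(x_i\alpha+x_j\beta)+v^{ij}.$$
For real $u$ we define
$$t[u]=|x|^2-\frac{2\delta}M\sum_{i<j}x_ix_j+\sum_{i<j}Q[v^{ij}]\ \ge\ (1-\delta)|x|^2+\sum_{i<j}Q[v^{ij}]. \tag{4}$$
In the variables $(x,y)$ the terms $x_ix_j$ cancel, and all other off-diagonal coefficients are non-positive. Since $t$ is positive definite, $\omega=T^{-1}1$ is positive. As $T\omega\ge0$, Assumption 1 holds with this $\omega$.

## 4. Proofs of the main results

### 4.1. Preliminaries

We use the Stroock–Varopoulos inequality in the following form. Let $\mathcal E$ be a Dirichlet form and let $0\le w\in\operatorname{dom}\mathcal E$ be bounded. If $\Phi\in C^1[0,\infty)$, $\Phi(0)=0$ and $\Psi(x)=\int_0^x\Phi'^2$, then
$$\mathcal E[\Phi(w)]\le\mathcal E(w,\Psi(w)). \tag{5}$$
To see this, let $P_s$ be the associated semigroup. On simple functions, $s^{-1}\langle u,(1-P_s)v\rangle$ is a non-negative combination of terms $(u_i-u_j)(v_i-v_j)$ and $u_iv_i$. Now apply $(\Phi(x)-\Phi(y))^2\le(x-y)(\Psi(x)-\Psi(y))$, approximate, and let $s\to0$.

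For $a\ge1$ let $c(a)=a^2/(2a-1)$. This function is increasing, and the substitution $\eta=1-1/a$ gives
$$\int_1^\infty\frac{\log c(a)}{a^2}\,da=-\int_0^1\log(1-\eta^2)\,d\eta=2\log\frac e2. \tag{6}$$

Fix $\tau>0$. On $\omega^{-1}\operatorname{dom}t$ define
$$\mathcal E_0[v]=t[\omega v],\qquad\mathcal K[v]=\tau\|\omega v\|_2^2,\qquad\mathcal E=\mathcal E_0+\mathcal K.$$
By Assumption 1, $\mathcal E_0$ is a Dirichlet form in $L^2(\omega^2dx)$.

Let $\phi$ be bounded and a.e. positive, with $d\mu=\phi\,\omega^2dx$ finite. Then $\mathcal E$ is densely defined in $L^2(\mu)$. It is closed there because $\mathcal K$ controls the norm of $L^2(\mu)$. Hence it is a Dirichlet form in $L^2(\mu)$, and we denote its operator by $\Upsilon$.

Finally, $N(-\tau,T-V)$ is the maximal dimension of a subspace on which $\mathcal E[v]<\int V\omega^2|v|^2dx$ for $v\ne0$. It therefore increases with $V$ and passes to increasing limits of potentials.

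### 4.2. Proof of Theorem 1

Only the upper bound remains to be proved.

**Lemma 6.** *Let $U$ be bounded with $e^U\ge\phi^{\nu-1}\omega^{-2}$. For $s>0$ put $H=s\Upsilon+U$. Then*
$$\|e^{-H/2}\|_{L^2(\mu)\to L^\infty}^2\le(e/2)^{2\kappa}K,\qquad K=\left(\frac\nu{es}\right)^{\nu}L^{(1)}\tau^{-\gamma}.$$

*Proof.* Let $0\le f\in\operatorname{dom}\mathcal E$ be bounded, with $\int f^2d\mu=1$. Since $q-2=2/(\nu-1)$,
$$\int(\omega f)^qdx\ge\int f^2\,(f^2e^{-U})^{1/(\nu-1)}d\mu .$$
Jensen's inequality and (1) give
$$\int f^2(\log f^2-U)\,d\mu\le\kappa\log\mathcal E_0[f]+\gamma\log\frac{\mathcal K[f]}\tau-\nu\log S.$$
Apply $\log z\le z-1$ with $z=s\mathcal E_0[f]/(\kappa c(a))$ and, if $\gamma>0$, with $z=s\mathcal K[f]/\gamma$. For every $a\ge1$ this yields
$$\int f^2\log f^2d\mu\le s\left(\frac{\mathcal E_0[f]}{c(a)}+\mathcal K[f]\right)+\int Uf^2d\mu+\kappa\log c(a)+\log K. \tag{7}$$

Now let $u\ge0$ be bounded and non-zero, and put $u_a=e^{-(1-1/a)H/2}u$. These functions are non-negative and uniformly bounded. For $a>1$ they depend differentiably on $a$ and lie in $\operatorname{dom}\Upsilon$. With $f=u_a^a/\|u_a^a\|_2$,
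$$a^2\frac d{da}\log\|u_a\|_{2a}^2=\int f^2\log f^2d\mu-\frac{s\,\mathcal E(u_a,u_a^{2a-1})}{\int u_a^{2a}d\mu}-\int Uf^2d\mu.$$
By (5), applied to $\mathcal E_0$,
$$\mathcal E(u_a,u_a^{2a-1})\ge c(a)^{-1}\mathcal E_0[u_a^a]+\mathcal K[u_a^a].$$
The derivative above, multiplied by $a^2$, is therefore at most $\kappa\log c(a)+\log K$, by (7). Integrating over $a\in(1,\infty)$ and using (6) proves the bound for $u$. It extends to $L^2(\mu)$ by positivity and density. ∎

We add to $V$ an a.e. positive function of small $L^\nu$ norm and then approximate from below. Thus we may assume that $V>0$, that $V$ and $V\omega^{2-q}$ are bounded, and that $\int V\omega^2dx<\infty$. Take
$$\phi=V,\qquad e^U=V^{\nu-1}\omega^{-2}+\varepsilon .$$
Then $U$ is bounded.

The Golden–Thompson inequality [Si, Ch. 8] gives
$$\operatorname{Tr}e^{-s\Upsilon}=\operatorname{Tr}e^{-H+U}\le\|e^{U/2}e^{-H/2}\|_{\rm HS}^2\le\|e^{-H/2}\|_{2\to\infty}^2\int e^Ud\mu.$$
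By Lemma 6, letting $\varepsilon\to0$,
$$\operatorname{Tr}e^{-s\Upsilon}\le\left(\frac e2\right)^{2\kappa}\left(\frac\nu{es}\right)^{\nu}L^{(1)}\tau^{-\gamma}\int V^\nu dx. \tag{8}$$
The number $N(-\tau,T-V)$ counts the eigenvalues of $\Upsilon$ below $1$, so it is at most $e^s\operatorname{Tr}e^{-s\Upsilon}$. The choice $s=\nu$ proves the theorem. ∎

To obtain (3), note that
$$\operatorname{Tr}e^{-s\Upsilon}=s\int_0^\infty e^{-s\alpha}N(-\tau,T-\alpha V)\,d\alpha .$$
Use (8) with $s=\kappa$, let $\tau\to0$, and apply $\Gamma(\kappa+1)\ge\sqrt{2\pi\kappa}\,(\kappa/e)^\kappa$.

### 4.3. Proof of Theorem 3

We refine Moser's iteration. Instead of single powers of $w$, we test with the upper envelope of a family of powers, which acts like an Agmon weight.

Multiplying $\mu$ by $(\lambda/S)^\kappa$ and $\mathcal E$ by $\lambda^{-1}(\lambda/S)^\kappa$, we may assume $\lambda=S=1$. We also assume $w\ne0$. For $a\ge1$ define
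$$g(a)=\kappa a\int_1^a\frac{\log c(z)}{z^2}dz,\qquad y_a=\tfrac12g'(a),\qquad E_a=w^{2a}e^{-g(a)}.$$
Then $g(1)=g'(1)=0$, and
$$g''(a)=\frac{2\kappa(a-1)}{a^2(2a-1)},\qquad E_a=c(a)^\kappa e^{2a(\log w-y_a)},\qquad\partial_aE_a=2(\log w-y_a)E_a.$$
All these quantities are understood to vanish where $w=0$, whenever they contain the factor $E_a$. Put
$$n(a)=\int E_a\,d\mu,\qquad J_\pm(a)=\int(\partial_aE_a)_\pm\,d\mu,\qquad k(a)=ac(a),$$
so that $n'=J_+-J_-$.

**Step 1. The basic inequality.** For $1\le b\le b'$ and $Z=n(b)+\int_b^{b'}J_+\,da$, we claim that
$$k(b')J_+(b')-k(b)J_-(b)\le\kappa\,(Z^{1/\kappa}-1)_+\,c(b')\,Z. \tag{9}$$

Let $\Phi(w)^2=\max_{b\le a\le b'}E_a$. Since $E_a$ is log-concave in $a$, we have $\int\Phi(w)^2d\mu=Z$. The maximum is attained at a point $\alpha=\alpha(w)$ which is non-decreasing in $w$. It equals $b$ if $\log w\le y_b$, it equals $b'$ if $\log w\ge y_{b'}$, and in between it solves $y_\alpha=\log w$.

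Moreover $w\Phi'=\alpha\Phi$, and so $\Phi'^2=c(\alpha)(\Phi^2/w)'$. As $c(\alpha)$ is non-decreasing, integration gives $w\Psi(w)\le c(\alpha)\Phi^2$. Hölder's inequality, the Sobolev inequality, (5) and the subsolution property now imply
$$\int\Phi^{2+2/\kappa}d\mu\le Z^{1/\kappa}\|\Phi\|_q^2\le Z^{1/\kappa}\int c(\alpha)\Phi^2d\mu.$$
On the other hand,
$$\Phi^{2/\kappa}=c(\alpha)e^{2\alpha(\log w-y_\alpha)/\kappa}\ge c(\alpha)+\frac2\kappa k(\alpha)(\log w-y_\alpha).$$
Finally, $\int2k(\alpha)(\log w-y_\alpha)\Phi^2d\mu$ equals the left side of (9). This proves the claim.

Taking $b=b'=a$ shows that $n'(a)\le0$ whenever $n(a)=1$. Multiplying $w$ by a constant multiplies $n(a)^{1/a}$ by a constant independent of $a$. Hence $n(a)^{1/a}$ is non-increasing, and (6) gives
$$(e/2)^{-2\kappa}\|w\|_\infty^2\le n(a)^{1/a}\le\|w\|_2^2. \tag{10}$$
This proves the theorem for bounded $\kappa$. From now on $\kappa$ is large.

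Put $F=kJ_+$. If $b'\le2$ and $Z\le e^\kappa$, then (9) implies
$$F(b')\le k(b)J_-(b)+3Z\log_+Z=F(b)-k(b)n'(b)+3Z\log_+Z. \tag{11}$$

Let $b_*=1+\kappa^{-1/3}$, and let $\delta_1\le1$ be a small absolute constant, to be chosen later. In Steps 2 and 3 we assume that
$$\|w\|_2^2=\varepsilon\kappa^{1/6}\ \text{ with }\varepsilon\le1,\qquad B:=\kappa^{-1/2}\max_{[b_*,1+\delta_1]}F\le1. \tag{12}$$
Thus $J_+\le\sqrt\kappa$ on $[b_*,1+\delta_1]$. By (10), also $n\le\kappa^{1/3}$ on $[1,2]$. The constants below do not depend on $\delta_1$.

**Step 2. A bound on $n$.** We show that
$$n(1+\delta)\le C\delta^{-1/2}\qquad\text{for }\kappa^{-1/4}\le\delta\le\delta_1. \tag{13}$$
Put $b_0=1+\delta/2$, $b=1+\delta$ and $\ell=(24/(\kappa\delta))^{1/2}$. On $[b_0,b]$ we have $\partial_a^2\log E_a\le-2/\ell^2$.

Fix a point with $w>0$, and let $a_*$ maximize $E_a$ on $[b_0,b]$. Then
$$E_b\le e^{-(b-a_*)^2/\ell^2}E_{a_*}\le e^{1/4}e^{-(b-a_*)/\ell}E_{a_*}.$$
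If $a_*\ge b_0+\ell$, then $E_{a_*-\ell}\le e^{-1}E_{a_*}$, so $E_{a_*}\le2\int_{a_*-\ell}^{a_*}\partial_aE_a\,da$. Otherwise we write $E_{a_*}=E_{b_0}+\int_{b_0}^{a_*}\partial_aE_a\,da$. In both cases
$$E_b\le7\int_{b_0}^be^{-(b-a)/\ell}(\partial_aE_a)_+\,da+7e^{-\delta/(2\ell)}E_{b_0}.$$
Integration over $X$ gives
$$n(b)\le7\ell\sqrt\kappa+7e^{-\delta/(2\ell)}\kappa^{1/3}.$$
Since $\delta/(2\ell)\ge\kappa^{1/8}/10$, this proves (13).

**Step 3. An improved bound on $B$.** Write $F^*(\delta)=\max_{[b_*,1+\delta]}F$ and $\delta_0=2\kappa^{-1/4}$.

We first estimate $F^*(\delta_0)$. From $g''(a)\le2\kappa(a-1)$ we get $2(b_*-1)y_{b_*}\le1$. With $x=2(y_{b_*}-\log w)$, it follows that
$$E_{b_*}\le e\,w^2e^{-(b_*-1)x}.$$
As $x_+e^{-(b_*-1)x}\le\kappa^{1/3}/e$, we obtain $J_-(b_*)\le\kappa^{1/3}\|w\|_2^2=\varepsilon\sqrt\kappa$. Apply (11) with $b=b_*$ and $b'\le1+\delta_0$, in which case $Z\le\kappa^{1/3}+2\kappa^{1/4}$. This gives
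$$F^*(\delta_0)\le3\varepsilon\sqrt\kappa+C\kappa^{1/3}\log\kappa. \tag{14}$$

Next let $\delta_0\le\delta\le\delta_1$. Put $N=\lfloor\delta^2\sqrt\kappa\rfloor\ge4$ and $h=\delta/(2N)$, so that $\frac12\le h\delta\sqrt\kappa\le1$. For $z\in(0,1)$ consider the points
$$b_j=1+\delta/2+(j+z)h\quad(0\le j<N),\qquad b_N=1+\delta.$$
By (13), each interval $[b_j,b_{j+1}]$ has $Z\le C\delta^{-1/2}+h\sqrt\kappa\le C/\delta$. Summing (11) over these intervals and averaging over $z$, we find
$$F(1+\delta)\le F^*(2\delta/3)-\frac1h\int_{1+\delta/2}^{1+\delta}kn'\,da+\frac{CN}\delta\log\frac C\delta.$$
An integration by parts and (13) bound the middle term, with its sign, by $C\delta^{-1/2}/h\le C\sqrt{\kappa\delta}$. The last term is also at most $C\sqrt{\kappa\delta}$. Hence
$$F^*(\delta)\le\max\left\{F^*(\delta_0),\ F^*(2\delta/3)+C\sqrt{\kappa\delta}\right\}.$$
Iterating this inequality and using (14), we conclude that
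$$B\le3\varepsilon+C\sqrt{\delta_1}+C\kappa^{-1/6}\log\kappa.$$

**Step 4. Conclusion.** Choose $\delta_1$ and $\varepsilon_0\le1$ so that the last bound is at most $\frac12$ for $\varepsilon\le\varepsilon_0$ and all large $\kappa$. In this range, $B\le1$ implies $B\le\frac12$.

Now multiply $w$ by a positive constant. The quantity $B$ depends continuously on that constant and tends to zero with it. Hence (12) holds when $w$ is normalized by $\|w\|_2^2=\varepsilon_0\kappa^{1/6}$. By (13) we then have $n(1+\delta_1)\le C$, and (10) gives
$$\|w\|_\infty^2\le C(e/2)^{2\kappa}=C\varepsilon_0^{-1}\kappa^{-1/6}(e/2)^{2\kappa}\|w\|_2^2.\qquad∎$$

### 4.4. Proof of Theorem 2

By Theorem 1 we may assume $\kappa\ge2$. We may also assume that $V$ vanishes outside a set $\Omega$ of finite measure on which $\omega$ is bounded. In Subsection 4.1 choose $\phi\le\omega^{q-2}$, with equality on $\Omega$, and put $W=V\omega^{2-q}$. Then
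$$\mathcal E[v]\ge S\|v\|_{L^q(\mu)}^2,\qquad N(-\tau,T-V)=N(0,\Upsilon-W),\qquad\int W^\kappa d\mu=\int V^\kappa dx.$$

We need Kato's inequality
$$\mathcal E(|u|,\varphi)\le\int|\Upsilon u|\,\varphi\,d\mu\qquad(u\in\operatorname{dom}\Upsilon,\ 0\le\varphi\in\operatorname{dom}\mathcal E). \tag{15}$$
It follows from $|u|-e^{-s\Upsilon}|u|\le|u-e^{-s\Upsilon}u|$ on pairing with $\varphi/s$ and letting $s\to0$.

Let $r=1-1/\kappa$, $\lambda>0$ and $P=1_{(r\lambda,\lambda]}(\Upsilon)$. Given $f\in L^2(\mu)$, put
$$u_j=(\Upsilon/\lambda)^jPf,\qquad w=\sum_{j\ge0}r^j|u_j|.$$
The series converges in the form norm. It also converges in $L^\infty$, by Lemma 6 with $U=0$. By (15), $w$ satisfies the hypothesis of Theorem 3 with $\lambda/r$ in place of $\lambda$. Moreover,
$$\|w\|_2\le\frac{\|Pf\|_2}{1-r},\qquad\|f\|_1\|w\|_\infty\ge\sum_jr^j\langle f,u_j\rangle\ge\frac{\|Pf\|_2^2}{1-r^2}.$$
Combining these bounds with Theorem 3 gives
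$$\|Pf\|_2^2\le(1+r)^2r^{-\kappa}D_\kappa(\lambda/S)^\kappa\|f\|_1^2\le16D_\kappa(\lambda/S)^\kappa\|f\|_1^2.$$
We sum over $\lambda=r^jE$, $j\ge0$. Using $r\ge\frac12$, $r^{\kappa-1}\le\frac12$ and duality, we obtain
$$\|\Upsilon^{-1/2}1_{(0,E]}(\Upsilon)\|_{2\to\infty}^2\le64D_\kappa S^{-\kappa}E^{\kappa-1}. \tag{16}$$

We now apply a theorem of Frank [Fr, Theorem 3.2], which is based on work of Rumin [Ru]. Let $\Upsilon\ge0$ have trivial kernel, and suppose that
$$\operatorname{Tr}1_{\Omega'}\Upsilon^{-1}1_{(0,E]}(\Upsilon)1_{\Omega'}\le AE^{\kappa-1}\mu(\Omega')$$
for all $E>0$ and all sets $\Omega'$ of finite measure. The theorem states that
$$N(0,\Upsilon-W)\le\left(\frac{\kappa(\kappa+1)}{(\kappa-1)^2}\right)^{\kappa-1}A\int W^\kappa d\mu.$$
By (16) we may take $A=64D_\kappa S^{-\kappa}$. The factor in front of $A$ is at most $e^3$, which completes the proof. ∎

### 4.5. Proof of Theorem 4

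Let $\kappa\ge2$ and consider the graph of Subsection 3.4. Put
$$\xi=m(M-1)\epsilon^{q/2},\qquad A=\sum_a\alpha_a^q=\sum_a\beta_a^q,\qquad B=\frac12\sum_a(\alpha_a^2+\beta_a^2)^{q/2}.$$
Then $B>A$. All asymptotics refer to $M\to\infty$ with $n$ and $\delta$ fixed. In this limit $\xi$ is of order $M^{1-q/2}$.

**A lower bound on $L$.** Let $V=V_0$ at the vertices. At the $a$-th point of every path let
$$V=V_0\left(\epsilon(\alpha_a^2+\beta_a^2)\right)^{q/2-1}.$$
Since $\kappa(q/2-1)=q/2$, we have $\int V^\kappa=MV_0^\kappa(1+\xi B)$.

Consider the $M$-dimensional space of functions with all $v^{ij}=0$. On it, $t[u]\le(1+1/M)|x|^2$. The path joining $i$ and $j$ contributes
$$mV_0\left(p(x_i^2+x_j^2)+2p'x_ix_j\right)$$
to $\int Vu^2$, where $p=\epsilon^{q/2}B$ and $0\le p'\le p$. As $2\sum_{i<j}x_ix_j\ge-|x|^2$, it follows that
$$\int Vu^2\ge V_0\left(1+\frac{M-2}{M-1}\xi B\right)|x|^2.$$
Thus $T-V$ has $M$ negative eigenvalues as soon as $V_0\left(1+\frac{M-2}{M-1}\xi B\right)>1+1/M$. Consequently
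$$\log L\ge(\kappa-1)\xi B-\kappa/M-o(\xi). \tag{17}$$

**A lower bound on $S$.** Let $u$ be a real maximizer of $\|u\|_q^q/t[u]^{q/2}$. The maximum equals $S^{-q/2}$ and is at least $1$. Put
$$s=\max_i|x_i|=|x_k|,\qquad r^2=\sum_{i\ne k}x_i^2+\sum_{i<j}Q[v^{ij}].$$
On the union of the paths, the function $\sqrt\epsilon(x_i\alpha+x_j\beta)$ has $L^q$ norm at most $2(\xi A)^{1/q}|x|$. If only $x_k$ is non-zero, the norm equals $(\xi A)^{1/q}s$. The function $v$ has $L^q$ norm at most $\frac12\left(\sum Q[v^{ij}]\right)^{1/2}$.

First normalize $t[u]=1$. By (4), $s^2+r^2\le(1-\delta)^{-1}$, and therefore
$$1\le\|u\|_q^q\le\frac{\max(s,r/2)^{q-2}}{1-\delta}+o(1).$$
If $\delta$ is small and $M$ is large, this forces $s$ to be close to $1$ and $r$ to be close to $0$. More precisely, given $r_0>0$, there is a $\delta$ depending only on $q$ and $r_0$ such that $r\le r_0s$ for all large $M$.

Now normalize $s=1$ instead. Then
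$$t[u]\ge1-\frac{2\delta r}{\sqrt M}+(1-\delta)r^2\ge\left(1-\frac1M\right)\left(1+\frac{r^2}2\right).$$
For large $M$ we also have
$$\|u\|_q^q\le1+r^q+\left((\xi A)^{1/q}+r\right)^q\le1+\xi A+C_q(\xi A)^{1-1/q}r+C_qr^q.$$
Choose $r_0$ so that $C_qr_0^{q-2}\le\frac14$; this fixes $\delta$ independently of $n$. Since $2-2/q>1$, we have $C_q(\xi A)^{1-1/q}r\le r^2/4+o(\xi)$. Hence
$$\|u\|_q^q\le1+\xi A+o(\xi)+r^2/2.$$
Together with the bound on $t[u]$, this gives
$$\log S^{-q/2}\le\xi A+3/M+o(\xi). \tag{18}$$

**Comparison.** Since $\kappa=(\kappa-1)q/2$, inequalities (17) and (18) imply
$$\log(LS^\kappa)\ge(\kappa-1)\,\xi\,(B-A)-4\kappa/M-o(\xi).$$
If $\kappa>2$, then $M\xi\to\infty$, so the right side is positive for large $M$.

If $\kappa=2$, then $B-A=n\sigma^2$ and $\xi=O(1/M)$. The right side equals $(mn\delta^2-8+o(1))/M$. It is positive for large $M$ once $n>8/(m\delta^2)$.

Finally, fix such an example for $\kappa=2$, together with its potential. As $X$ is finite, $S$ and $\int V^\kappa$ depend continuously on $\kappa$. The strict inequality therefore persists for $\kappa$ slightly below $2$. ∎

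### 4.6. Proof of Theorem 5

Define $\mathcal E_A[v]=t_A[\omega v]+\tau\|\omega v\|_2^2$, and let $\Upsilon_A$ be its operator in $L^2(\mu)$. The form $\mathcal E_A$ is diamagnetic with respect to $\mathcal E$. By the domination criterion [Ou, Ch. 2],
$$|e^{-s\Upsilon_A}u|\le e^{-s\Upsilon}|u|.$$
Trotter's formula then shows that Lemma 6 holds for $s\Upsilon_A+U$. The rest of Subsection 4.2 is unchanged.

The domination also gives (15) with $|\Upsilon_Au|$ on the right, for $u\in\operatorname{dom}\Upsilon_A$. In Subsection 4.4 we may therefore build $P$ and the $u_j$ from $\Upsilon_A$. The resulting function $w$ is still a subsolution for the non-magnetic form $\mathcal E$, so Theorem 3 applies. This gives (16) for $\Upsilon_A$, and Frank's theorem completes the proof. ∎

## References

[AS] M. Abramowitz, I. A. Stegun, *Handbook of Mathematical Functions*, National Bureau of Standards, 1964.

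[BCL] D. Bakry, D. Concordet, M. Ledoux, Optimal heat kernel bounds under logarithmic Sobolev inequalities, *ESAIM Probab. Stat.* 1 (1997).

[BRS] Ph. Blanchard, J. Rezende, J. Stubbe, New estimates on the number of bound states of Schrödinger operators, *Lett. Math. Phys.* 14 (1987).

[Fr] R. L. Frank, Cwikel's theorem and the CLR inequality, *J. Spectr. Theory* 4 (2014), 1–21; arXiv:1206.3325.

[FGL] R. L. Frank, D. Gontier, M. Lewin, The nonlinear Schrödinger equation for orthonormal functions II: Application to Lieb–Thirring inequalities, *Comm. Math. Phys.* 384 (2021).

[FLS] R. L. Frank, E. H. Lieb, R. Seiringer, Equivalence of Sobolev inequalities and Lieb–Thirring inequalities, arXiv:0909.5449.

[GGM] V. Glaser, H. Grosse, A. Martin, Bounds on the number of eigenvalues of the Schrödinger operator, *Comm. Math. Phys.* 59 (1978).

[Gr] L. Gross, Logarithmic Sobolev inequalities, *Amer. J. Math.* 97 (1975).

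[HKRV] D. Hundertmark, P. Kunstmann, T. Ried, S. Vugalter, Cwikel's bound reloaded, *Invent. Math.* 231 (2023).

[HPP] E. Humbert, R. Petrides, B. Premoselli, A Weyl law for conformal eigenvalues and Cwikel–Lieb–Rozenblum inequalities on manifolds, arXiv:2612.12858.

[Li1] E. H. Lieb, The number of bound states of one-body Schrödinger operators and the Weyl problem, *Proc. Sympos. Pure Math.* 36 (1980), 241–252.

[Li2] E. H. Lieb, Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities, *Ann. of Math.* 118 (1983).

[LS] D. Levin, M. Solomyak, The Rozenblum–Lieb–Cwikel inequality for Markov generators, *J. Anal. Math.* 71 (1997).

[LT] E. H. Lieb, W. Thirring, Inequalities for the moments of the eigenvalues of the Schrödinger Hamiltonian and their relation to Sobolev inequalities, in *Studies in Mathematical Physics*, Princeton, 1976.

[LY] P. Li, S.-T. Yau, On the Schrödinger equation and the eigenvalue problem, *Comm. Math. Phys.* 88 (1983), 309–318.

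[Mi] E. Milman, Spectral estimates, contractions and hypercontractivity, arXiv:1508.00606.

[Ou] E. M. Ouhabaz, *Analysis of Heat Equations on Domains*, Princeton, 2005.

[Ru] M. Rumin, Balanced distribution-energy inequalities and related entropy bounds, *Duke Math. J.* 160 (2011).

[Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
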